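\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{Isoparametric hypersurfaces in Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the complete isoparametric hypersurfaces in the Hilbert geometry of an arbitrary smooth strongly convex domain. They have at most two distinct principal curvatures and satisfy Cartan's formula. Those with two exist exactly when, in some affine chart, the domain has a family of parallel sections that are all centrally symmetric, and their focal submanifolds need not be totally geodesic. For analytic domains the classification also holds locally, while for smooth domains every list of principal curvatures different from $\pm1$ occurs locally. Finally, we show that the distance from a single point is isoparametric for the $BH$- or $HT$-volume form only in hyperbolic space.
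\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A hypersurface of a real space form is isoparametric when its principal curvatures are constant. B. Segre \cite{Se} determined these hypersurfaces in Euclidean space, and E. Cartan \cite{Ca} did so in hyperbolic space. If $\kappa_1,\dots,\kappa_g$ are the distinct principal curvatures and $m_1,\dots,m_g$ their multiplicities, Cartan's formula in curvature $-1$ reads
\begin{equation}\label{cartan}
\sum_{j\ne i}m_j\frac{1-\kappa_i\kappa_j}{\kappa_i-\kappa_j}=0,\qquad i=1,\dots,g .
\end{equation}
It forces $g\le2$. The resulting list consists of the totally umbilic hypersurfaces and the tubes about totally geodesic subspaces (see \cite{CR}).

He, Yin and Shen \cite{HYS} carried the theory over to Finsler manifolds and began the classification in spaces of constant flag curvature. The complete isoparametric hypersurfaces of Minkowski spaces are known by the work of Ge and Ma \cite{GM}. Funk spaces and Randers space forms were treated in \cite{HYS2,Xu,HDY}. These metrics arise by navigation from Minkowski or Riemannian ones.

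Hilbert geometries are the classical Finsler counterparts of hyperbolic space, just as Minkowski spaces are those of Euclidean space. They are complete and reversible, and have flag curvature $-1$. As far as we know, their isoparametric hypersurfaces have not been classified. The closest result is due to He, Chen, Yin and Ren \cite{HCYR}, who stated the bound $g\le 2$ for a class of nonpositively curved space forms that includes the reversible ones. Chen and He \cite{CH} pointed out two gaps in that argument. A principal curvature with $|\kappa|\le1$ produces no focal point in the manifold, and a global property of the normal bundle is used without proof. They also gave a local example with $g=3$ in a Minkowski space.

The purpose of this paper is to solve the classification problem in Hilbert geometries. Throughout, $\Omega\subset\mathbb{RP}^n$ is a \emph{regular domain}: in some affine chart it is bounded and convex, with $C^\infty$ boundary of positive curvature. As in \cite{HCYR}, \emph{isoparametric} refers to the Laplacian that does not depend on a volume form, and it is equivalent to having constant principal curvatures (Section 2.1).

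\begin{thm}\label{T1}
A connected complete isoparametric hypersurface in the Hilbert geometry of a regular domain has $g\le2$. If $g=2$, then $\kappa_1\kappa_2=1$. In particular, \eqref{cartan} holds.
\end{thm}

\begin{thm}\label{T2}
The images of the connected complete isoparametric hypersurfaces in $\Omega$ are exactly the following. In {\rm(3)} and {\rm(4)}, any affine chart in which $\Omega$ is bounded may be used.
\begin{enumerate}
\item Metric spheres, with principal curvature $\coth r$.
\item Horospheres, with principal curvature $1$.
\item For any direction and any $\kappa\in(-1,1)$, the locus of the points that divide the chords of that direction in the ratio $(1-\kappa):(1+\kappa)$. Its principal curvature is $\kappa$.
\item Let $U$ be a linear subspace of dimension $l$, $2\le l\le n-1$, such that every section of $\Omega$ parallel to $U$ is centrally symmetric. Shrink the boundary of each section towards its centre by the factor $\tanh r$, $r>0$, and take the union. The principal curvatures are $\tanh r$ and $\coth r$, with multiplicities $n-l$ and $l-1$.
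\end{enumerate}
The principal curvatures are given for a suitable choice of the normal.
\end{thm}

Thus types (1)--(3) exist in every Hilbert geometry, and the existence of type (4) is equivalent to an elementary property of the domain. In contrast with Cartan's theorem, the focal submanifold in (4) can be any sufficiently small perturbation of a linear subspace (Example 1). Both theorems apply to the components of the regular level sets of an isoparametric function on $\Omega$, since these are properly embedded.

The next result determines the role of completeness.

\begin{thm}\label{T3}
{\rm(1)} If $\partial\Omega$ is real analytic, every connected isoparametric hypersurface in $\Omega$, complete or not, has as its image an open part of one in Theorem \ref{T2}.

{\rm(2)} For any real numbers $\kappa_1,\dots,\kappa_{n-1}$ different from $\pm1$, some regular domain contains a hypersurface with these constant principal curvatures.
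\end{thm}

The original definition in \cite{HYS} uses the Laplacian $\Delta$ of a volume form. The two definitions agree when the $\mathbf S$-curvature is constant. In Hilbert geometry the choice matters, because the original one excludes even the metric spheres.

\begin{thm}\label{T4}
Give $\Omega$ the $BH$-volume or the $HT$-volume form, and let $r$ be the distance from a point $o\in\Omega$. Then $\Delta r$ is a function of $r$ if and only if $\Omega$ is an ellipsoid.
\end{thm}

Our method is to treat the normal lines as a projective line congruence. Every principal curvature then has a focal point, lying inside $\Omega$, on $\partial\Omega$, or outside $\overline\Omega$. For interior focal points we compare opposite normals, as in the classical focal proof of Cartan's formula and in \cite{HCYR}. In the other two cases we describe the curvature leaves explicitly and follow them to $\partial\Omega$. The idea of following complete leaves goes back to the theory of nullity foliations \cite{Fe}, and the fact that regular Hilbert geometries look hyperbolic near the boundary is well known (see \cite{BCCV}). We do not settle the problem for general Finsler space forms; in particular, Bryant's spheres are not treated.

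The paper is arranged as follows. Section 2 fixes the notation. Section 3 contains the Weingarten formulas and the focal maps. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3}(1) in Section 5. Section 6 gives the local examples and the proof of Theorem \ref{T4}.

\section{\textbf{Preliminaries}}

\subsection{Finsler manifolds}
Let $\phi:N\to(M,F)$ be an immersed hypersurface of an $n$-dimensional Finsler manifold, with a unit normal field $\mathbf n$. Its shape operator $AX=-D^{\mathbf n}_X\mathbf n$ is self-adjoint for $\hat g=g_{\mathbf n}$. The eigenvalues of $A$ are the principal curvatures, and their sum is the $\hat g$-mean curvature \cite{HYS}. The normal geodesics give Jacobi fields with $J(0)=X$ and $J'(0)=-AX$.

Suppose the flag curvature is $-1$. Then the normal Jacobi fields are $\cosh t\,E_1+\sinh t\,E_2$ with $E_1,E_2$ parallel \cite{BCS}. Hence the parallel hypersurface at distance $t$ has $\hat g$-mean curvature
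\[
-\frac{d}{dt}\log\det(\cosh t-\sinh t\,A).
\]
This is constant on $N$ for all small $t$ if and only if the principal curvatures are constant.

\begin{defn}
$N$ is \emph{isoparametric} if its principal curvatures are constant. It is \emph{complete} if it is complete for the length metric induced by $F$.
\end{defn}

The Hilbert metric is reversible, so changing $\mathbf n$ to $-\mathbf n$ changes $A$ to $-A$. We may pass to a double cover to have $\mathbf n$ globally defined.

\begin{lem}\label{cover}
Let $N$ be complete and let $L$ be a leaf of a foliation of $N$ (possibly $L=N$). Let $Y$ be a connected manifold with a smooth map $\zeta:Y\to M$. If $\pi:L\to Y$ is a local diffeomorphism with $\zeta\circ\pi=\phi|_L$, then $\pi$ is onto.
\end{lem}

\begin{proof}
Lift a smooth path $\gamma:[0,1]\to Y$ starting in $\pi(L)$. A lift on $[0,t_0)$ is no longer than $\zeta\circ\gamma$, so it converges in $N$ as $t\to t_0$. In a foliation chart about the limit it eventually stays in one plaque. The limit is therefore in $L$, and the lift continues.
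\end{proof}

\subsection{Hilbert geometries}
Let $V=\R^{n+1}$, let $\CC\subset V$ be an open convex cone over $\Omega$, and let $\CC^*\subset V^*$ be the open dual cone. A choice of $z\in\CC$ identifies $T_{[z]}\Omega$ with $V/\R z$, and the Hilbert metric is
\begin{equation}\label{F}
F(v)=\frac12\Big(\max_\xi\frac{\xi(v)}{\xi(z)}-\min_\xi\frac{\xi(v)}{\xi(z)}\Big),\qquad \xi\in\overline{\CC^*}\setminus\{0\}.
\end{equation}
It is a smooth Finsler metric of flag curvature $-1$, and its geodesics are the line segments \cite{Tr}.

Let $x\in\partial\CC\setminus\{0\}$, and let $\xi$ be a supporting functional at $x$, positive on $\CC$. Define a form on $\ker\xi/\R x$ by $h_{x,\xi}(x',x')=\xi(x'')$ for curves in $\partial\CC$ through $x$. It is positive definite, and
\begin{equation}\label{scale}
h_{\lambda x,\mu\xi}=\frac\mu\lambda\,h_{x,\xi}\qquad(\lambda,\mu>0).
\end{equation}
For a smooth family of such pairs we have $d\xi(u)=-h_{x,\xi}(dx,u)$ for $u\in\ker\xi$.

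A \emph{chord} is a pair $(x_+,x_-)$ of independent vectors of $\partial\CC$. It determines the unit speed geodesic $[z_t]$, where $z_t=e^tx_++e^{-t}x_-$. Unit tangent vectors correspond to chords up to a common positive factor. To a chord we attach the supporting functionals $\xi_\pm$ at $x_\pm$ with $\xi_\pm(x_\mp)=1$, and the space
\[
T=\ker\xi_+\cap\ker\xi_-,\qquad V=\R x_+\oplus\R x_-\oplus T .
\]
On $T$ we have the forms
\[
h_\pm=h_{x_\pm,\xi_\pm},\qquad h=\tfrac12(h_++h_-),\qquad k=\tfrac12(h_+-h_-).
\]
Linear forms on $T$ are extended by zero on $x_\pm$.

By \eqref{F}, the differential of $F$ at the unit vector $x_+-x_-$ is $\frac12(\xi_--\xi_+)$. So the orthogonal complement of this vector is represented by $T$. The same holds at every $z_t$, with the same $T$.

\begin{lem}\label{par}
A constant vector $u\in T$ represents a parallel field along $[z_t]$.
\end{lem}

\begin{proof}
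Vary $x_\pm$ in $\partial\CC$ with velocities $\pm u$. The resulting normal Jacobi field is $2\sinh t\cdot u$. It vanishes at $t=0$, so it equals $\sinh t$ times a parallel field.
\end{proof}

\section{\textbf{Theory of hypersurfaces}}

\subsection{Weingarten formulas}
Represent the unit normal of a hypersurface $N$ by chords $(x_+,x_-)$, so that $\phi=[x_++x_-]$. Since $\xi_\pm(dx_\pm)=0$, the condition of normality is
\begin{equation}\label{leg}
\xi_-(dx_+)=\xi_+(dx_-)=:\beta .
\end{equation}
Conversely, a family of chords satisfying \eqref{leg} is a unit normal field of $[x_++x_-]$ whenever this map is an immersion of codimension one.

We can write
\begin{equation}\label{dx}
dx_\pm=\beta x_\pm+P_\pm,\qquad d\xi_\pm=-\beta\xi_\pm-h_\pm(P_\pm,\cdot\,),
\end{equation}
where $P_\pm$ are $T$-valued $1$-forms. Put $u=P_++P_-$. This form represents $d\phi$, and we use it to identify $TN$ with $T$. The Jacobi fields of the normal geodesics are $e^tP_++e^{-t}P_-$. By Lemma \ref{par} we get $P_+-P_-=-Au$, that is,
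\begin{equation}\label{P}
P_\pm=\tfrac12(I\mp A)u .
\end{equation}

\subsection{Focal maps}
For a constant $\kappa$ put
\begin{equation}\label{aeta}
a=(1+\kappa)x_+-(1-\kappa)x_-,\qquad \eta=(1+\kappa)\xi_++(1-\kappa)\xi_- .
\end{equation}
Then $\ker\eta=\R a\oplus T$. From \eqref{dx} and \eqref{P},
\begin{align}
da&=\beta a+(\kappa-A)u,\label{da}\\
d\eta&=-\beta\eta-h\big((I-\kappa A)u,\cdot\,\big)-k\big((\kappa-A)u,\cdot\,\big).\label{deta}
\end{align}
The point $[a]$ lies in $\Omega$ if $|\kappa|>1$, on $\partial\Omega$ if $|\kappa|=1$, and outside $\overline\Omega$ if $|\kappa|<1$.

Now let $N$ be isoparametric, and let $\kappa$ be a principal curvature of multiplicity $m$. By \eqref{da}, the \emph{focal map} $[a]:N\to\mathbb{RP}^n$ has constant rank $n-1-m$. Its kernel is the eigendistribution of $\kappa$, which is therefore integrable. We call its leaves the \emph{$\kappa$-leaves}.

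Locally the image of $[a]$ is a submanifold $\Sigma$. By the rank theorem, the germ of $\Sigma$ at $[a]$ is locally constant along a $\kappa$-leaf, and hence constant on it. The tangent space of the cone over $\Sigma$ is
\[
E=\R a\oplus T',\qquad T'=\operatorname{im}(\kappa-A).
\]
For $\theta$ in the $(m+1)$-dimensional annihilator $E^\perp$, the projective second fundamental form is
\[
\II_\theta\big(da(X),da(Y)\big)=\theta(XYa).
\]
It is a symmetric form on $E/\R a$, it is linear in $\theta$, and it depends only on the germ of $\Sigma$ and on the vector $a$.

\begin{lem}\label{II}
On $T'\cong E/\R a$ we have
\begin{equation}\label{C}
\II_\eta=h(C\,\cdot\,,\cdot\,)+k,\qquad C=(I-\kappa A)(\kappa-A)^{-1}|_{T'} .
\end{equation}
The eigenvalues of $C$ are $c(\kappa')=(1-\kappa\kappa')/(\kappa-\kappa')$, where $\kappa'$ runs over the other principal curvatures.
\end{lem}

\begin{proof}
Since $\eta(da)=0$, we have $\eta(XYa)=-d\eta(X)(da(Y))$. Now apply \eqref{da} and \eqref{deta}.
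\end{proof}

For $|\kappa|\neq1$, fix a vector $a$ of the form \eqref{aeta}. Let $\XX_a$ be the manifold of all chords with $(1+\kappa)x_+-(1-\kappa)x_-=a$. If $|\kappa|>1$, it is the sphere of oriented lines through $[a]$. If $|\kappa|<1$, it is the connected set of lines through $[a]$ that meet $\Omega$.

\begin{lem}\label{X}
{\rm(1)} The family $\XX_a$ is the unit normal field of a hypersurface with $A=\kappa I$.

{\rm(2)} Let $n\ge3$. The map sending a chord to the ray of $\eta$ is a diffeomorphism from $\XX_a$ onto the set of rays of $a^\perp$ if $|\kappa|>1$, and onto the set of rays of $\CC^*\cap a^\perp$ if $|\kappa|<1$.
\end{lem}

\begin{proof}
(1) Apply $\xi_\pm$ to the relation $(1+\kappa)dx_+=(1-\kappa)dx_-$. This gives \eqref{leg} with $\beta=0$. The line is determined by $[a]$ and $[x_+]$, and it is transverse to $\partial\Omega$. So $P_+$ is injective, and so is $u=2P_+/(1-\kappa)$. Now \eqref{P} gives $A=\kappa I$.

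(2) By \eqref{deta}, $d\eta=-(1-\kappa^2)h(u,\cdot\,)$, so the map is a local diffeomorphism. It is also proper. This is clear for $|\kappa|>1$. For $|\kappa|<1$, take a sequence of chords leaving every compact set. Along a subsequence both endpoints tend to one point $q\in\partial\Omega$, and the ray of $\eta$ tends to the supporting ray at $q$, which lies in $\partial\CC^*$. In both cases the target is simply connected, so the map is a diffeomorphism.
\end{proof}

\section{\textbf{Isoparametric hypersurfaces in a Hilbert geometry}}

In Sections 4 and 5, $N$ is a connected isoparametric hypersurface, and we assume
\begin{equation*}
N\text{ is complete, or }\partial\Omega\text{ is real analytic.}\tag{H}
\end{equation*}
In this section we also assume $g\ge2$. Thus $n\geq 3$ and $T'\ne0$.

\subsection{Principal curvatures with $|\kappa|\ne1$}
Fix a $\kappa$-leaf $L$, and scale the chords so that $a$ is constant on $L$. Then $E$ and $\II$ are constant on $L$ as well. Put
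\[
\LL=\{\text{chords in }\XX_a\text{ with }\eta\in E^\perp\}.
\]
By Lemma \ref{X}(2), $\LL$ is a connected $m$-manifold. For each chord in $\LL$ we have $E=\R a\oplus T'$, where $T'=E\cap T$. So the first equation in \eqref{C} defines an $h$-self-adjoint operator $C$ at every point of $\LL$.

\begin{lem}\label{cont}
The eigenvalues of $C$ are the numbers $c(\kappa')$ on all of $\LL$.
\end{lem}

\begin{proof}
The normal chords give a local diffeomorphism $L\to\LL$, and the assertion holds on its image by Lemma \ref{II}. If $N$ is complete, this map is onto by Lemma \ref{cover}. If $\partial\Omega$ is analytic, then $\LL$ is an analytic manifold and the characteristic polynomial of $C$ is analytic on it. Being constant on an open set, the polynomial is constant.
\end{proof}

\begin{lem}\label{in}
If $|\kappa|>1$, the set of the numbers $c(\kappa')$ is symmetric about $0$.
\end{lem}

\begin{proof}
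Put $\lambda=(\kappa-1)/(\kappa+1)>0$. If $(x_+,x_-)\in\LL$, then $(\lambda x_-,\lambda^{-1}x_+)$ belongs to $\XX_a$. Its supporting functionals are $(\lambda\xi_-,\lambda^{-1}\xi_+)$, so its covector is $-\eta$, and it belongs to $\LL$. The space $T$ is unchanged, and $h_+$ and $h_-$ are exchanged by \eqref{scale}. Hence $h$ is preserved, while $k$ and $\II_\eta$ change sign. So $C$ changes sign, and Lemma \ref{cont} applies.
\end{proof}

\begin{lem}\label{out}
If $|\kappa|<1$, then $\II=0$, and $\kappa\kappa'=1$ for every other principal curvature $\kappa'$.
\end{lem}

\begin{proof}
Here $\eta\in\CC^*\cap E^\perp$. Choose one element $\ell$ of this cone and work in the affine chart $\ell=1$. Then $\Omega$ is bounded, and $E$ consists of direction vectors. Write $\Omega=\{\varphi<0\}$, where $\varphi+1$ is the square of the gauge of $\Omega$ about an interior point. Then $D^2\varphi>0$ near $\partial\Omega$.

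At $p\in\partial\Omega$ we use the supporting functional $\xi^p(1,y)=-D\varphi(p)(y-p)$. The corresponding form is $D^2\varphi(p)$ on $\ker D\varphi(p)$. A chord in $\LL$ has endpoints $p_\pm$ with $p_+-p_-=\varepsilon a$ for some $\varepsilon>0$, and
\[
x_\pm=\frac{(1,p_\pm)}{(1\pm\kappa)\varepsilon},\qquad
\xi_\pm=\frac{1\mp\kappa}{|D\varphi(p_\pm)a|}\,\xi^{p_\pm}.
\]

Take any boundary ray of the cone $\CC^*\cap E^\perp$ in $E^\perp$. It is spanned by $\xi^q$ for a unique $q\in\partial\Omega$. By Lemma \ref{X}(2) and its proof, there are chords in $\LL$ whose covectors tend to this ray, and for them $p_\pm\to q$.

Put $Q=D^2\varphi(q)$ and $\alpha=Q(a,a)$. Since $\varphi(p_\pm)=0$, Taylor's formula gives
\[
D\varphi(p_\pm)a=\pm\tfrac12\varepsilon\alpha+o(\varepsilon),\qquad
D\varphi(p_+)-D\varphi(p_-)=\varepsilon Q(a,\cdot\,)+o(\varepsilon).
\]
Both $D\varphi(p_\pm)$ vanish on $T'$. So $T'$ converges to the $Q$-orthogonal complement of $a$ in $E$. By \eqref{scale},
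\[
h_\pm\longrightarrow\frac{2(1-\kappa^2)}{\alpha}\,Q\quad\text{on }T',\qquad
\varepsilon\eta\longrightarrow\frac{4(1-\kappa^2)}{\alpha}\,\xi^q .
\]
Therefore, as forms on $E/\R a$, $h$ has a positive definite limit and $k\to0$.

By Lemma \ref{cont} and \eqref{C}, $\II_\eta$ stays bounded. Multiplying by $\varepsilon$ and passing to the limit, we obtain $\II_{\xi^q}=0$. The cone $\CC^*\cap E^\perp$ is open in $E^\perp$, its closure contains no line, and $\dim E^\perp=m+1\ge2$. So its boundary rays span $E^\perp$, and $\II=0$.

Now \eqref{C} gives $C=-h^{-1}k\to0$. The eigenvalues of $C$ are constant, so every $c(\kappa')$ is zero.
\end{proof}

\subsection{Principal curvatures with $|\kappa|=1$}

\begin{lem}\label{horo}
If $g\ge2$, then neither $1$ nor $-1$ is a principal curvature.
\end{lem}

\begin{proof}
After reversing the normal if necessary, suppose that $\kappa=1$ has multiplicity $m<n-1$.

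\emph{Step 1: a second order identity.}
Consider $(x_+,\xi_+)$ modulo the scaling $(\lambda x_+,\lambda^{-1}\xi_+)$. By \eqref{dx} and \eqref{P}, this map has constant rank, and its kernel is $\ker P_+$, the eigendistribution of $1$. The germ of its image is constant along a leaf $L$. Parametrize the germ by $(X(s),\Xi(s))$, where $s=(s^1,\dots,s^{n-1-m})$, and denote derivatives in $s$ by subscripts.

Near any point of $L$ we may scale the chords so that $x_+=X(s)$ and $\xi_+=\Xi(s)$. Then \eqref{leg} becomes
\begin{equation}\label{env}
\xi_-(X_i)+\Xi_i(x_-)=0 .
\end{equation}
Put $\beta_i=\xi_-(X_i)$ and $\hat u_i=X_i-\beta_iX\in T$. The vectors $\hat u_i$ form a basis of $T'$, and $\Xi_i=-\beta_i\xi_+-h_+(\hat u_i,\cdot\,)$.

On $T'$ we have $P_-=\Lambda P_+$, where $\Lambda=(I+A)(I-A)^{-1}$ has constant eigenvalues. Differentiate \eqref{env} along the vector of $T'$ that projects to $\partial/\partial s^j$. Using \eqref{dx}, we find
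\begin{equation}\label{Lam}
2h(\Lambda\hat u_j,\hat u_i)=\xi_-(X_{ij})+\Xi_{ij}(x_-)-2\beta_i\beta_j .
\end{equation}
From now on $X$, $\Xi$ and their derivatives are evaluated at the parameter of $L$.

\emph{Step 2: coordinates.}
Choose coordinates $(y^0,y,y^n)\in\R\times\R^{n-1}\times\R$ with $X=(0,0,1)$ and $\Xi=y^0$. In the chart $y^0=1$ we have $\Omega=\{y^n>f(y)\}$, where $f$ is defined on $\R^{n-1}$ and $D^2f>0$. With $f^*=y\cdot Df-f$,
\[
x_-=(1,y,f),\qquad \xi_-=(f^*,-Df,1),\qquad T=\{(0,v,Df\cdot v)\}.
\]

In the chart $y^n=1$, the boundary near $[X]$ is a graph $y^0=\psi(w)$, with $\psi=\frac12Q(w,w)+O(|w|^3)$. Here $Q$ is the positive definite form $h_+$. Put $\psi^*=w\cdot D\psi-\psi=\frac12Q(w,w)+O(|w|^3)$. The two descriptions of the boundary are related by
\[
y=w/\psi,\qquad f=1/\psi,\qquad f^*=1/\psi^*,\qquad Df=D\psi/\psi^* .
\]
Hence, as $|y|\to\infty$,
\begin{equation}\label{asym}
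f,\ f^*=\tfrac12Q(y,y)+O(|y|),\qquad Df=Qy+O(1).
\end{equation}
By \eqref{scale}, the value of $h_-$ on $(0,v,Df\cdot v)$ equals $\psi/\psi^*$ times the value of $D^2\psi$ on $v-(Df\cdot v)w$. Since $|Df||w|=O(1)$, this is bounded for each fixed $v$.

\emph{Step 3: the leaf.}
We have $X_i=(0,u_i,\gamma_i)$ and $\Xi_i=(\delta_i,-Qu_i,0)$, with constants $\gamma_i,\delta_i$ and independent vectors $u_i$. So \eqref{env} defines the set
\[
\LL=\{y:\ (Qy+Df(y))\cdot u_i=\gamma_i+\delta_i\ \text{ for all } i\}.
\]
The map $y\mapsto Qy+Df(y)$ is a diffeomorphism of $\R^{n-1}$, since it is the gradient of a function whose Hessian is at least $Q$. Therefore $\LL$ is a connected unbounded $m$-manifold.

Equation \eqref{Lam} defines an $h$-self-adjoint operator $\Lambda$ at every point of $\LL$. The proof of Lemma \ref{cont} shows that its eigenvalues are constant on $\LL$. By Step 2, the left side of \eqref{Lam} is then bounded on $\LL$.

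On the other hand, the equations of $\LL$ and \eqref{asym} show that $Df\cdot u_i$ is bounded on $\LL$. So is $\beta_i=\gamma_i-Df\cdot u_i$. Differentiating $\Xi(X_i)=0$ and $\Xi_i(X)=0$ gives $\Xi(X_{ii})=\Xi_{ii}(X)=Q(u_i,u_i)$. By \eqref{asym}, the right side of \eqref{Lam} for $i=j$ is
\[
Q(u_i,u_i)\,Q(y,y)+O(|y|).
\]
This is unbounded on $\LL$, a contradiction.
\end{proof}

\subsection{The Cartan formula}

\begin{thm}\label{g2}
Assume {\rm(H)} and $g\ge2$. Then $g=2$, and for a suitable normal the principal curvatures are $\tanh r$ and $\coth r$ with $r>0$. The focal map of $\tanh r$ has $\II\equiv0$.
\end{thm}

\begin{proof}
By Lemma \ref{horo}, no principal curvature is $\pm1$. Suppose all of them have the form $\coth t_i$, and let $\kappa=\coth t_1$ with $t_1$ largest. Then $c(\coth t_i)=\coth(t_1-t_i)>0$ for all $i\ne1$, contrary to Lemma \ref{in}. So some principal curvature has $|\kappa|<1$. Now apply Lemma \ref{out} to each of its leaves.
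\end{proof}

This proves Theorem \ref{T1}.

\section{\textbf{Classification of isoparametric hypersurfaces}}

The hypersurfaces listed in Theorem \ref{T2} are connected and properly embedded, hence complete. By Lemma \ref{cover}, a complete $N$ whose image is open in one of them maps onto it. So Theorems \ref{T2} and \ref{T3}(1) follow from the results of this section.

\subsection{Isoparametric hypersurfaces with $g=1$}

\begin{thm}
The hypersurfaces of types {\rm(1)--(3)} are isoparametric with $g=1$. Every connected isoparametric hypersurface with $g=1$ is an open part of one of them.
\end{thm}

\begin{proof}
Let $A=\kappa I$, with $\kappa\ge0$ after a choice of normal. By \eqref{da}, $[a]$ is constant. If $\kappa\neq1$, the normal chords therefore form an open subset of $\XX_a$. Conversely, $\XX_a$ gives an isoparametric hypersurface by Lemma \ref{X}(1). It remains to identify these hypersurfaces and to treat $\kappa=1$.

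If $\kappa=\coth r$, then $a$ is proportional to $e^rx_++e^{-r}x_-$. So we obtain the sphere of radius $r$ about $[a]$.

If $|\kappa|<1$, put $[a]$ at infinity. The formula for $x_\pm$ in the proof of Lemma \ref{out} shows that $[x_++x_-]$ is the point $\frac12(1-\kappa)p_++\frac12(1+\kappa)p_-$. This is type (3).

If $\kappa=1$, we can make $x_+$ and $\xi_+$ constant. In the coordinates of Lemma \ref{horo}, $N$ then lies in $\{y^n=f(y)+1\}$, which is a horosphere centred at $[x_+]$. Conversely, the chords with these $x_+$ and $\xi_+$ satisfy \eqref{leg} with $\beta=0$ and $P_+=0$. So the horosphere has $A=I$.
\end{proof}

\subsection{Isoparametric hypersurfaces with $g=2$}
Let $U\subset V$ be a subspace of dimension $l$, $2\le l\le n-1$, with $U\cap\overline\CC=\{0\}$. Choose an affine chart in which $\Omega$ is bounded and $U$ consists of directions. The sections of $\Omega$ parallel to $U$ are parametrized by a convex open set $\Omega'$ of dimension $n-l$. Let $\gamma(y)$ be the centroid of the section over $y\in\Omega'$. For $0<\kappa<1$, the set
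\[
\mathcal T_\kappa=\{\gamma(y)+\kappa b:\ y\in\Omega',\ b\in U,\ \gamma(y)+b\in\partial\Omega\}
\]
is a connected, properly embedded hypersurface. It is of type (4) when all the sections are centrally symmetric.

\begin{thm}
If all the sections parallel to $U$ are centrally symmetric, then $\mathcal T_\kappa$ has the principal curvatures $\kappa$ and $1/\kappa$, with multiplicities $n-l$ and $l-1$.
\end{thm}

\begin{proof}
Let $c=(1,\gamma(y))\in\CC$, and let $b\in U$ satisfy $c\pm b\in\partial\CC$. Put
\begin{equation}\label{cb}
x_\pm=\frac{c\pm b}{2(1\pm\kappa)} .
\end{equation}
Then $[x_++x_-]=[c-\kappa b]$ parametrizes $\mathcal T_\kappa$.

Let $\bar\xi_\pm$ be the supporting functionals at $c\pm b$ with $\bar\xi_\pm(c\mp b)=1$. The involution of $\R c\oplus U$ that fixes $c$ and is $-1$ on $U$ preserves the section of $\CC$. It exchanges the restrictions of $\bar\xi_+$ and $\bar\xi_-$, so $\bar\xi_++\bar\xi_-$ vanishes on $U$. Since $\bar\xi_\pm(dc\pm db)=0$ and $db\in U$,
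\[
\xi_-(dx_+)=2\bar\xi_-(db)=-2\bar\xi_+(db)=\xi_+(dx_-).
\]
This is \eqref{leg}.

The vectors \eqref{aeta} for the constants $\kappa$ and $1/\kappa$ are $b$ and $c/\kappa$. The map $[b]$ has rank at most $l-1$, and $[c]$ has rank at most $n-l$. By \eqref{da}, the eigenvalues $\kappa$ and $1/\kappa$ of $A$ have multiplicities at least $n-l$ and $l-1$. These numbers add up to $n-1$.
\end{proof}

\begin{thm}
Assume {\rm(H)} and $g=2$. Then the image of $N$ is open in a hypersurface of type {\rm(4)}.
\end{thm}

\begin{proof}
By Theorem \ref{g2}, the principal curvatures are $\kappa\in(0,1)$ and $1/\kappa$. Let $T_1$ and $T_2$ be their eigenspaces, and put $l=\dim T_2+1$. Define $b$ and $c$ by \eqref{cb}. Then $[b]$ and $[c]$ are the two focal maps.

The focal map $[b]$ has $\II\equiv0$. So its tangent space $U=\R b\oplus T_2$ is a constant $l$-dimensional subspace. It is annihilated by $\eta\in\CC^*$, so $U\cap\overline\CC=\{0\}$. Choose a chart as above and scale the chords so that $c$ lies in it. Then $c$ is the midpoint of the chord with endpoints $c\pm b$, and $\phi=c-\kappa b$.

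Along a $(1/\kappa)$-leaf the point $c$ is constant. By \eqref{da}, the direction of $b$ maps this leaf by a local diffeomorphism to the sphere of directions of $U$. So $c$ bisects the chords of the section $\Omega\cap(c+U)$ in an open set of directions. We claim that it bisects all of them.

If $N$ is complete, apply Lemma \ref{cover} to this map. For $\zeta$ we take the map sending a direction to the point $c+\kappa b'$, where $c+b'$ is the boundary point of the section in the opposite direction. If $\partial\Omega$ is analytic, the claim follows because the radial function of the section is analytic. In both cases the section is symmetric about $c$, so $c$ is its centroid.

Hence $\phi$ is a local diffeomorphism from $N$ into $\mathcal T_\kappa$. In particular, the sections over a nonempty open subset of $\Omega'$ are centrally symmetric. If $N$ is complete, then $\phi$ is onto $\mathcal T_\kappa$ by Lemma \ref{cover}, so all the sections are centrally symmetric.

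If $\partial\Omega$ is analytic, then $\gamma$ is analytic, and so is the radial function $\rho(y,\theta)$ of the sections about their centroids. The function $\rho(y,\theta)-\rho(y,-\theta)$ vanishes on an open subset of the connected manifold $\Omega'\times S^{l-1}$. It therefore vanishes identically.
\end{proof}

\begin{exa}
Let $B\subset\R^{n-l}\times\R^l$ be a regular domain that is invariant under $(y,w)\mapsto(y,-w)$. Let $\sigma:\R^{n-l}\to\R^l$ be any smooth map. For small $\varepsilon$, the image of $B$ under $(y,w)\mapsto(y,w+\varepsilon\sigma(y))$ is a regular domain, and its sections parallel to $\R^l$ are centrally symmetric. So it carries an isoparametric family with $g=2$, whose focal submanifold is the graph of $\varepsilon\sigma$. This submanifold is totally geodesic only if $\sigma$ is affine on the projection of $B$.
\end{exa}

\section{\textbf{Local examples and volume forms}}

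\subsection{Local isoparametric hypersurfaces}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Take a basis $e_+,e_-,e_1,\dots,e_{n-1}$ of $V$. Put $n_i=(1+\kappa_i)e_++(1-\kappa_i)e_-$, and for $s$ near $0$ in $\R^{n-1}$ define
\[
x_\pm(s)=e_\pm+\sum_i\frac{1\mp\kappa_i}{2}\Big(s_ie_i+\frac{s_i^2}{2}\,n_i\Big).
\]
Then $\partial_ix_\pm=\frac12(1\mp\kappa_i)t_i$, where $t_i=e_i+s_in_i$. Since $\kappa_i\ne\pm1$, the maps $[x_\pm]$ are germs of hypersurfaces. At $s=0$, the $e_\mp$-coordinate of $\partial_i\partial_jx_\pm$ is $\frac12(1\mp\kappa_i)^2\delta_{ij}$.

Use the affine chart in which the coordinates of $e_+$ and $e_-$ add up to $1$, and let $t$ be the coordinate of $e_+$. The two germs are then graphs $t=f_-(y)$ and $t=1-f_+(y)$, with $f_\pm(0)=0$, $Df_\pm(0)=0$ and $D^2f_\pm(0)>0$. Cutting off the cubic Taylor remainders near $0$, we extend the germs $f_\pm$ to uniformly convex functions on $\R^{n-1}$.

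Let $\chi$ be a smooth even convex function with $\chi''(0)>0$ and $\chi(\tau)=|\tau|/2$ for $|\tau|\ge\frac12$. Put $\mathcal M(p,q)=\frac12(p+q)+\chi(p-q)$ and
\[
\Omega=\{\mathcal M(f_-(y)-t,\ f_+(y)+t-1)<0\}.
\]
The defining function is convex, proper, and negative at $(0,\frac12)$. Its Hessian is positive on every vector with nonzero $y$-component. It is also positive on $\partial_t$ wherever $\partial_t$ is tangent to the boundary, since there $p=q$. So $\Omega$ is a regular domain, and its boundary contains both germs.

The chords $(x_+(s),x_-(s))$ have $T=\operatorname{span}\{t_i\}$, so they satisfy \eqref{leg} with $\beta=0$. Moreover, $u(\partial_i)=t_i$ and $P_\pm(\partial_i)=\frac12(1\mp\kappa_i)t_i$. Hence $[x_++x_-]$ is a hypersurface, and $At_i=\kappa_it_i$ by \eqref{P}.
\end{proof}

\subsection{The $BH$- and $HT$-volume forms}

\begin{proof}[Proof of Theorem \ref{T4}]
An ellipsoid gives hyperbolic space, where the assertion is clear. For the converse, take $o$ as the origin and write $\Omega=\{G<1\}$, with $G$ a Minkowski norm. Let $d\mu=\sigma\,dx$ be the volume form.

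For $p\in\partial\Omega$ put $\lambda=G(-p)$. The point $sp$ has distance $r$ from $o$ when
\[
s=\frac{e^{2r}-1}{e^{2r}+\lambda}.
\]
So in polar coordinates the density of $d\mu$, relative to $dr$ times the cone measure of $\partial\Omega$, is $J(r,p)=\sigma(sp)\,s^{n-1}\,\partial_rs$ up to a constant factor. Since $\Delta r=\partial_r\log J$, the hypothesis says that $J$ is a function of $r$ times a function of $p$.

Let $K$ be the Gauss curvature of $\partial\Omega$ and $\nu$ its outer Euclidean unit normal. Put $\mathcal K=K/\langle p,\nu\rangle^{n+1}$. For both volume forms,
\[
\sigma(sp)\sim\sqrt{\mathcal K(p)}\,\big(2(1-s)\big)^{-(n+1)/2}\qquad(s\to1)
\]
(compare \cite{BBV}). To see this, put $\delta=(1-s)\langle p,\nu\rangle$. Rescale about $p$ by $\delta^{-1}$ in the direction of $p$ and by $\delta^{-1/2}$ in the tangent hyperplane. The domains converge to the osculating paraboloid $t>\frac12Q(y,y)$, where $\det Q=K$, and the point $sp$ becomes $(0,1)$. The Hilbert norms at this point converge to the Euclidean norm $(\frac14dt^2+\frac12Q)^{1/2}$, for which the two volume forms agree. Undoing the rescaling gives the formula.

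It follows that
\[
\lim_{r\to0}r^{1-n}J=\sigma(o)\,2^n(1+\lambda)^{-n},\qquad
\lim_{r\to\infty}e^{(1-n)r}J=\sqrt{\mathcal K}\,\big(2(1+\lambda)\big)^{-(n-1)/2}.
\]
The ratio of these limits must be independent of $p$. So $\mathcal K\,(1+\lambda)^{n+1}$ is constant.

Let $f$ be the curvature function of the polar body $\Omega^\circ$, whose support function is $G$. For $\theta=p/|p|$ we have the standard identity $\mathcal K(p)=G(\theta)^{n+1}f(\theta)$. Thus
\[
f(\theta)=\mathrm{const}\cdot\big(G(\theta)+G(-\theta)\big)^{-(n+1)} .
\]
In particular, $f$ is even. A convex body is determined up to translation by its surface area measure \cite[Section 8.1]{Sc}, so $\Omega^\circ$ is centrally symmetric. After moving its centre to the origin, its support function is $G_0=\frac12(G+G(-\,\cdot\,))$, and $f\,G_0^{\,n+1}$ is constant. A smooth convex body of positive curvature with this property is an ellipsoid \cite[Section 10.5]{Sc}. Hence $\Omega^\circ$ is an ellipsoid, and so is $\Omega$.
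\end{proof}

\end{document}
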